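\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\hvec}[1]{\hat{\boldsymbol{#1}}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defn}{\triangleq}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\herm}{^{\mathsf{H}}}
\newcommand{\of}[1]{^{(#1)}}
\newcommand{\pl}{_{\mathsf{p}}}
\newcommand{\da}{_{\mathsf{d}}}
\newcommand{\pli}{_{\mathsf{p},i}}
\newcommand{\di}{_{\mathsf{d},i}}
\newcommand{\sparse}{_{\mathsf{sparse}}}
\newcommand{\dasd}{^{\mathsf{DASD}}}
\newcommand{\code}{\mathfrak{C}}
\newcommand{\giv}{\,|\,}
\newcommand{\Diag}{\mathcal{D}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mi}{I}
\DeclareMathOperator{\en}{h}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the Capacity Pre-Log of Unknown Sparse Block-Fading Channels:
An Elementary Proof}
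\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the noncoherent block-fading channel that has $S$ Gaussian
taps at unknown delays in each block of $N$ channel uses. Kannu and Schniter
proved that its capacity has pre-log factor $1-\frac{S}{N}$ and that, for prime
$N$, OFDM with $S$ pilots per block attains this factor. Their proofs rest on
earlier theorems about correlated fading and mismatched decoding. Here, both
results are derived from first principles. The capacity theorem follows from a
two-sided bound on one determinant. Its converse averages over the $N$ cyclic
windows of $S$ subcarriers, after which the input-dependent terms of the output
entropy and the conditional output entropy cancel. No double-logarithmic
capacity theorem is needed, and the result is sharper: capacity equals
$(1-\frac{S}{N})\log\mathrm{SNR}+O(1)$. The pilot theorem, for the original
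decoder, follows from one Gaussian integral and union bounds. With consecutive
pilots it holds for every $N$.
\end{abstract}

\begin{IEEEkeywords}
Duality bounds, fading channels, noncoherent capacity, pilot-aided
transmission, sparse channels.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

Our subject is the sparse frequency-selective block-fading channel of Kannu and
Schniter \cite{KS},
\begin{equation}
 y\of{k}[n]=\sqrt{\rho}\sum_{l=0}^{L-1}h\of{k}[l]\,x\of{k}[n-l]+v\of{k}[n],
 \label{eq:time}
\end{equation}
in which $k\in\{1,\dots,K\}$ counts fading blocks, $n\in\{0,\dots,N-1\}$ counts
channel uses within a block, and $\rho$ is the signal-to-noise ratio (SNR).
Each block has exactly $S$ non-zero taps, where $1\le S\le L<N$. Their delays
form the support $\mc{L}\of{k}$, which is one of the $M\defn\binom{L}{S}$
subsets $\mc{L}_1,\dots,\mc{L}_M$ of $\{0,\dots,L-1\}$ of size $S$ and has an
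arbitrary prior distribution. The vector of non-zero taps is
$\mc{CN}(\vec{0},\vec{\Sigma})$, and the noise samples are i.i.d.\
$\mc{CN}(0,1)$. Supports, tap values and noise are mutually independent and
i.i.d.\ across blocks. Both terminals know these laws, but neither sees the
realizations. The expected input energy is at most $N$ in every block. The
model in \cite{KS} has $\vec{\Sigma}=S^{-1}\vec{I}$, with a footnote extending
it to any positive definite $\vec{\Sigma}$. We treat the general case.

\emph{Notation}: We write $\Diag(\vec{b})$ for the diagonal matrix with
diagonal $\vec{b}$, $\norm{\vec{b}}_{\vec{Q}}^2$ for
$\vec{b}\herm\vec{Q}\vec{b}$, $\succeq$ for the positive semidefinite order,
$\en(\cdot)$ for differential entropy, and $\mi(\cdot;\cdot)$ for mutual
information. Logarithms are natural; the base does not affect pre-log factors.
The symbol $O(1)$ denotes a quantity that stays bounded as $\rho\to\infty$ with
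all other parameters fixed.

\subsection{Preliminaries}\label{sec:prelim}

As in \cite{KS}, each block has a cyclic prefix whose overhead is not counted.
After a unitary discrete Fourier transform, and with the block index dropped,
\eqref{eq:time} becomes
\begin{equation}
 \vec{y}=\sqrt{\rho}\,\Diag(\vec{x})\vec{g}+\vec{v},\qquad
 \vec{v}\sim\mc{CN}(\vec{0},\vec{I}_N),\qquad \E\norm{\vec{x}}^2\le N,
 \label{eq:freq}
\end{equation}
where $g_n=\sum_{l\in\mc{L}}h[l]\,\omega^{nl}$ and $\omega\defn e^{-j2\pi/N}$.
When $\mc{L}=\mc{L}_i$, we can therefore write
\[
 \vec{g}=\vec{A}_i\vec{z},\qquad \vec{z}\sim\mc{CN}(\vec{0},\vec{I}_S),\qquad
 \vec{A}_i\defn[\omega^{nl}]_{0\le n<N,\;l\in\mc{L}_i}\,\vec{\Sigma}^{1/2}.
\]
Let $\vec{a}_{i,n}\herm$ be row $n$ of $\vec{A}_i$. Call
$\{m,\dots,m+S-1\}$, taken modulo $N$, a \emph{window}. We use three facts.
\begin{enumerate}
\item[F1)] We may assume $0<\norm{\vec{a}_{i,n}}\le1$. For
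$\vec{\Sigma}=S^{-1}\vec{I}$, every row has norm one. In general the rows are
non-zero, and moving a constant factor from $\vec{\Sigma}$ into $\rho$ changes
$\log\rho$ only by a constant.
\item[F2)] The rows of $\vec{A}_i$ in any window $\mc{W}$ form an invertible
matrix $\vec{A}_{\mc{W},i}$. Indeed,
$[\omega^{(m+r)l}]_{0\le r<S,\;l\in\mc{L}_i}$ is a Vandermonde matrix with
distinct nodes $\omega^l$, multiplied by an invertible diagonal matrix.
\item[F3)] If $w\sim\mc{CN}(0,\sigma^2)$ with $\sigma>0$, then $\log|w|^2$ is
integrable with mean $\log\sigma^2-\gamma$, where $\gamma$ is Euler's constant.
\end{enumerate}

\subsection{Existing Results on Noncoherent Channel Capacity}

For Gaussian block fading with a known covariance matrix of rank $S$, Liang and
Veeravalli \cite[Props.~3 and~4]{LV} showed that capacity is
$(1-\frac{S}{N})\log\rho+O(\log\log\rho)$. Finer expansions for rank one and
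full rank are presented in \cite{DB}. Pilot-aided transmission (PAT) over
non-sparse frequency-selective channels was studied in \cite{VHHK}.

The two main results of \cite{KS} concern unknown support. The first
\cite[Thm.~1]{KS} is that the pre-log factor is $1-\frac{S}{N}$ whether or not
the support is known. The second \cite[Thm.~2]{KS} is that, for prime $N$, PAT
with $S$ pilots and a data-aided support decoder (DASD) attains this factor.
A related problem, with continuously distributed path directions in place of a
finite set of supports, was recently treated in \cite{XZLJZ}.

\subsection{Our Contributions}

We give short proofs of both results. Section~\ref{sec:cap}, which needs only
F1--F3 and textbook properties of entropy, shows that
\[
 \mc{C}\sparse(\rho)=\Big(1-\frac{S}{N}\Big)\log\rho+O(1).
\]
We are not aware of an earlier statement of this bounded remainder for $S>1$.
Sections~\ref{sec:pat} and~\ref{sec:dasd} show that the codebook and decoder of
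\cite{KS} come within a constant of capacity. This holds for any $S$ pilot
positions when $N$ is prime, and for $S$ consecutive positions when $N$ is
arbitrary. The only outside theorem we use is Chebotarev's, and it serves only
to allow non-consecutive pilots, as it does in \cite{KS}. We do not revisit the
secondary results of \cite{KS} on decoding with $S+1$ pilots.

\subsection{Relation to Earlier Proofs}

The capacity proof in \cite{KS} is a reduction. Revealing the support changes
the mutual information by at most $\log M$, and the known-support case is then
quoted from \cite{LV}. The shortest converse for that case known to us is the
version of \cite[Prop.~4]{LV} given in \cite[Sec.~V]{YDMR}. It separates $S$
outputs whose fading covariance is nonsingular, and bounds their contribution by
the $\log\log\rho$ theorem of Lapidoth and Moser \cite[Thm.~4.2]{LM}. The
difficulty thus lies in that theorem, and so does the source of the
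$\log\log\rho$ remainder.

Our converse separates no outputs. It uses all $N$ windows at once, so that each
subcarrier bears the same fraction $\frac{S}{N}$ of the channel uncertainty.
A single test density, the same on every subcarrier, then finishes the proof
with no case distinction and no parameter to optimize. This step is the new one.
It relies on F2, and so it does not cover every rank-$S$ covariance allowed
in \cite{LV}.

The other ingredients are known. Bounding output entropy with a Gamma-type test
density is the duality method of \cite{LM}. The proofs closest in spirit to ours
are the rank-one converses in \cite{DB,YDMR}, which play such a bound against
the conditional entropy. Averaging over a uniform cover is familiar from
Shearer's lemma \cite{CGFS}. Our capacity lower bound is the standard one of a
coherent term minus a penalty (see, e.g., \cite{DMB}), with the $\log M$
observation of \cite{KS}. Lemma~\ref{lem:wmd} is a direct form of the
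generalized mutual information argument for nearest-neighbor decoding
\cite{LS,WSS,AKG}. Together with Lemma~\ref{lem:mmse}, it replaces the singular
value analysis in \cite{KS} and the appeal there to \cite{WSS}. The
random-binning check in Section~\ref{sec:dasd} is that of \cite{KS}, with a
shorter error analysis.

\section{Noncoherent Capacity}\label{sec:cap}

The ergodic capacities without and with knowledge of the support are
\[
 \mc{C}\sparse(\rho)\defn\frac1N\sup\mi(\vec{x};\vec{y}),\qquad
 \mc{C}_{\mc{L}}(\rho)\defn\frac1N\sup\mi(\vec{x};\vec{y}\giv\mc{L}).
\]
Both suprema are over inputs with $\E\norm{\vec{x}}^2\le N$ and with
$(\vec{x},\mc{L})$ independent of $(\vec{z},\vec{v})$. In the first, $\vec{x}$
is also independent of $\mc{L}$. In the second, this requirement may be kept
(only the receiver knows the support) or dropped (both terminals know it). Our
proof covers both versions.

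Given $\vec{x}$ and $\mc{L}=\mc{L}_i$, the output is zero-mean Gaussian, and its
covariance matrix has determinant
\begin{equation}
 \Delta_i(\vec{x})\defn
 \det\big(\vec{I}_N+\rho\,\Diag(\vec{x})\vec{A}_i\vec{A}_i\herm
 \Diag(\vec{x})\herm\big)
 =\det\Big(\vec{I}_S+\rho\sum_{n}|x_n|^2\vec{a}_{i,n}\vec{a}_{i,n}\herm\Big).
 \label{eq:Delta}
\end{equation}
The second form comes from the identity
$\det(\vec{I}+\vec{B}\vec{B}\herm)=\det(\vec{I}+\vec{B}\herm\vec{B})$.

\begin{lemma}\label{lem:det}
There is a constant $c\in(0,1]$ such that, for all $i$, $\vec{x}$ and $\rho>0$,
\[
 c^S\prod_{n=0}^{N-1}\big(1+\rho|x_n|^2\big)^{S/N}
 \;\le\;\Delta_i(\vec{x})\;\le\;\big(1+\rho\norm{\vec{x}}^2\big)^S .
\]
\end{lemma}

\begin{IEEEproof}
By F1, the eigenvalues of the $S\times S$ matrix in \eqref{eq:Delta} are at most
$1+\rho\norm{\vec{x}}^2$, which gives the upper bound. By F2, we can choose
$c\in(0,1]$ with
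$\vec{A}_{\mc{W},i}\vec{A}_{\mc{W},i}\herm\succeq c\vec{I}$ for all of the
finitely many pairs $(\mc{W},i)$. Deleting the terms with $n\notin\mc{W}$ from
the sum in \eqref{eq:Delta} cannot increase the determinant, so
\[
 \Delta_i(\vec{x})\ge
 \det\big(\vec{I}_S+\rho\,\Diag(\vec{x}_{\mc{W}})\vec{A}_{\mc{W},i}
 \vec{A}_{\mc{W},i}\herm\Diag(\vec{x}_{\mc{W}})\herm\big)
 \ge c^S\prod_{n\in\mc{W}}\big(1+\rho|x_n|^2\big).
\]
Take the geometric mean over the $N$ windows. Each $n$ lies in exactly $S$ of
them, and the lower bound follows.
\end{IEEEproof}

\begin{theorem}\label{thm:cap}
For all $1\le S\le L<N$ and every prior on the support, both
$\mc{C}\sparse(\rho)$ and $\mc{C}_{\mc{L}}(\rho)$ equal
$(1-\frac{S}{N})\log\rho+O(1)$. In particular, the pre-log factor is
$1-\frac{S}{N}$ with or without knowledge of the support.
\end{theorem}

\begin{IEEEproof}
We always have $\mi(\vec{x};\vec{y}\giv\mc{L})\le\mi(\vec{x},\mc{L};\vec{y})$,
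and $\mi(\vec{x};\vec{y})\le\mi(\vec{x};\vec{y}\giv\mc{L})$ when $\vec{x}$ is
independent of $\mc{L}$. It is therefore enough to bound
$\mi(\vec{x},\mc{L};\vec{y})$ from above for every input, and
$\mi(\vec{x};\vec{y})$ from below for one input.

\emph{Converse.} Put $\alpha\defn S/N<1$ and
$T\defn\sum_n\E\log(1+\rho|x_n|^2)$, which is finite by the power constraint.
The lower bound in Lemma~\ref{lem:det} gives
\begin{equation}
 \en(\vec{y}\giv\vec{x},\mc{L})\ge N\log(\pi e)+S\log c+\alpha T .
 \label{eq:cond}
\end{equation}
Next, consider the function
\[
 q(u)\defn\frac{|u|^{-2\alpha}\,e^{-|u|^2/(1+\rho)}}
 {\pi\,\Gamma(1-\alpha)\,(1+\rho)^{1-\alpha}},\qquad u\in\mathbb{C}.
\]
In polar coordinates its integral is Euler's Gamma integral, and $q$ is a
probability density because $\alpha<1$. Since relative entropy is nonnegative,
\begin{align*}
 \en(\vec{y})&\le-\sum_n\E\log q(y_n)\\
 &=N\log\big(\pi\Gamma(1-\alpha)\big)+(N-S)\log(1+\rho)
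 +\alpha\sum_n\E\log|y_n|^2+\frac{\E\norm{\vec{y}}^2}{1+\rho}.
\end{align*}
By F1, $\E\{|y_n|^2\giv\vec{x},\mc{L}\}\le1+\rho|x_n|^2$. Hence the last term is
at most $N$, and Jensen's inequality, applied conditionally on
$(\vec{x},\mc{L})$, gives $\sum_n\E\log|y_n|^2\le T$. Thus
\begin{equation}
 \en(\vec{y})\le N\log\big(\pi e\,\Gamma(1-\alpha)\big)
 +(N-S)\log(1+\rho)+\alpha T .
 \label{eq:out}
\end{equation}
When \eqref{eq:cond} is subtracted from \eqref{eq:out}, the term $\alpha T$
cancels. For every input, we are left with
\[
 \mi(\vec{x},\mc{L};\vec{y})\le
 (N-S)\log(1+\rho)+N\log\Gamma(1-\alpha)-S\log c .
\]

\emph{Achievability.} Take $\vec{x}\sim\mc{CN}(\vec{0},\vec{I}_N)$, independent
of the channel. By F1 and F3,
\[
 \en(\vec{y})\ge\en(\vec{y}\giv\vec{g},\vec{v})
 =N\log(\pi e\rho)+\sum_n\E\log|g_n|^2=N\log\rho+O(1).
\]
The support takes at most $M$ values, so the upper bound in Lemma~\ref{lem:det}
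and Jensen's inequality give
\[
 \en(\vec{y}\giv\vec{x})\le\log M+\en(\vec{y}\giv\vec{x},\mc{L})
 \le\log M+N\log(\pi e)+S\log(1+\rho N).
\]
Subtracting, we obtain $\mi(\vec{x};\vec{y})\ge(N-S)\log\rho+O(1)$.
\end{IEEEproof}

\section{Pilot Aided Transmission and Decoding}\label{sec:pat}

We now turn to the scheme of \cite{KS}. This section analyzes its data decoder
when the supports are given, and Section~\ref{sec:dasd} removes that assumption.

\subsection{PAT Definition}

A fixed set of $S$ subcarriers carries known unit-modulus pilots $\vec{x}\pl$,
and the other $N-S$ subcarriers carry data $\vec{x}\da$. The subscripts
$\mathsf{p}$ and $\mathsf{d}$ select the corresponding rows of a vector or
matrix. We call the pilot set \emph{admissible} if $\vec{A}\pli$ is invertible
for every $i$. By F2, every window is admissible. Chebotarev's theorem
\cite{SL,Tao} states that, for prime $N$, every square submatrix of
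$[\omega^{nl}]_{0\le n,l<N}$ is invertible. For prime $N$, then, every set of
$S$ subcarriers is admissible.

The codebook $\code$ consists of independent codewords, each made of $K$
independent $\mc{CN}(\vec{0},\vec{R}\da)$ blocks. Here $\vec{R}\da$ is any fixed
positive definite matrix with $\tr\vec{R}\da\le N-S$. A rate is
\emph{achievable} if the error probability can be made to vanish as
$K\to\infty$. Error probability and power are averaged over the random
code.\footnote{A deterministic code is obtained in the usual way. Take
$\tr\vec{R}\da<N-S$. At any positive rate, the energy of a given block, averaged
over the messages, has variance exponentially small in $K$. By Chebyshev's
inequality, all $K$ power constraints then hold with probability tending to one.
Some realization of the code therefore meets them and has small error
probability.}

\subsection{Decoupled Decoding of PAT}

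For each support hypothesis $i$, let $\E_i$ denote expectation given
$\mc{L}=\mc{L}_i$, and define
\[
 \hvec{g}_i\defn\E_i\{\vec{g}\da\giv\vec{y}\pl\},\qquad
 \vec{e}_i\defn\vec{y}\da-\sqrt{\rho}\,\Diag(\hvec{g}_i)\vec{x}\da,\qquad
 \vec{C}_i\defn\E_i\{\vec{e}_i\vec{e}_i\herm\}.
\]
These are the minimum mean-squared error (MMSE) estimate of the data-subcarrier
gains, which is linear in $\vec{y}\pl$, the effective noise, and its covariance.
Under a hypothesis $\vec{i}=(i_1,\dots,i_K)$ for all blocks, the weighted
minimum-distance (WMD) decoder returns the codeword $\vec{x}'\in\code$ that
minimizes
\[
 d_{\vec{i}}(\vec{x}')\defn\sum_{k=1}^K
 \big\|\vec{y}\da\of{k}-\sqrt{\rho}\,\Diag(\hvec{g}\of{k}_{i_k})\,
 {\vec{x}'}\of{k}\big\|^2_{\vec{C}_{i_k}^{-1}},
\]
with ties broken by a fixed rule.

\begin{lemma}\label{lem:mmse}
If the pilot set is admissible, then $\log\det\vec{C}_i=O(1)$ and
$\E_i\log|\hat g_{i,n}|^2=O(1)$ for every $i$ and every data subcarrier $n$.
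\end{lemma}

\begin{IEEEproof}
Condition on $\mc{L}=\mc{L}_i$ and put
$\vec{B}\defn\vec{A}\di\vec{A}\pli^{-1}\Diag(\vec{x}\pl)^{-1}$. Then
$\vec{B}\vec{y}\pl/\sqrt{\rho}=\vec{g}\da+\vec{B}\vec{v}\pl/\sqrt{\rho}$. The
MMSE estimate is at least as accurate as this one, so
$\E_i\norm{\vec{g}\da-\hvec{g}_i}^2\le\tr(\vec{B}\vec{B}\herm)/\rho$.

In $\vec{e}_i=\sqrt{\rho}\,\Diag(\vec{g}\da-\hvec{g}_i)\vec{x}\da+\vec{v}\da$,
the estimation error, the data and the noise are independent. Hence
$\vec{C}_i\succeq\vec{I}$ and $\tr\vec{C}_i=O(1)$, which proves the first claim.
By the orthogonality principle, $\hat g_{i,n}$ is zero-mean circular Gaussian
with variance $\norm{\vec{a}_{i,n}}^2-O(1/\rho)$. The second claim follows from
F1 and F3.
\end{IEEEproof}

\begin{lemma}\label{lem:wmd}
If the pilot set is admissible, there is a function
$\mc{R}_0(\rho)=(1-\frac{S}{N})\log\rho+O(1)$ with the following property for
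all large $\rho$. Whenever
$\lim_{K\to\infty}\frac{1}{KN}\log|\code|<\mc{R}_0(\rho)$, the error probability
of WMD decoding under the true supports vanishes as $K\to\infty$.
\end{lemma}

\begin{IEEEproof}
Let $\vec{i}$ index the true supports, write $d\defn d_{\vec{i}}$, and let
$\vec{x}$ be the transmitted codeword. Define
\[
 \ell_k\defn\log\frac{\det\vec{R}\da\,\prod_n\rho|\hat g\of{k}_{i_k,n}|^2}
 {\det\vec{C}_{i_k}},\qquad Z_K\defn\sum_{k=1}^K\ell_k-d(\vec{x}),
\]
where the product runs over the data subcarriers. Each block contributes a term
of mean $\E_i\norm{\vec{e}_i}^2_{\vec{C}_i^{-1}}=N-S$ to $d(\vec{x})$. Thus, by
Lemma~\ref{lem:mmse}, $Z_K$ is a sum of $K$ i.i.d.\ integrable terms of mean
\[
 N\mc{R}_0(\rho)\defn\E\{\ell_1\}-(N-S)=(N-S)\log\rho+O(1).
\]

Now condition on $\vec{x}$, the channel and the noise. Any other codeword
$\vec{x}'$ still has independent Gaussian blocks, each with density at most
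$(\pi^{N-S}\det\vec{R}\da)^{-1}$. A linear change of variables gives, in each
block,
\[
 \int_{\mathbb{C}^{N-S}}\exp\Big(-\big\|\vec{y}\da-\sqrt{\rho}\,
 \Diag(\hvec{g}_i)\vec{u}\big\|^2_{\vec{C}_i^{-1}}\Big)\,d\vec{u}
 =\frac{\pi^{N-S}\det\vec{C}_i}{\prod_n\rho|\hat g_{i,n}|^2}.
\]
The conditional mean of $e^{-d(\vec{x}')}$ is therefore at most
$e^{-\sum_k\ell_k}$. By Markov's inequality, the conditional probability that
$d(\vec{x}')\le d(\vec{x})$ is at most $e^{-Z_K}$. A union bound now shows that
the error probability is at most $\E\min\{1,|\code|e^{-Z_K}\}$. This vanishes,
because $Z_K/K\to N\mc{R}_0(\rho)$ by the law of large numbers.
\end{IEEEproof}

\section{Channel-Support Decoding}\label{sec:dasd}

The DASD of \cite{KS} works as follows. A message
$w\in\{1,\dots,\lceil e^{KNR}\rceil\}$ is assigned a check value
$\mu(w)\in\{1,\dots,\lceil e^{KN\delta}\rceil\}$. The codebook has one codeword
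for every pair $(w,u)$ of a message and a possible check value, and the
transmitter sends the one indexed by $(w,\mu(w))$. The receiver goes through the
$M^K$ hypotheses $\vec{i}$ in a fixed order and runs the WMD decoder under each,
obtaining a pair $(\hat w_{\vec{i}},\hat u_{\vec{i}})$. It outputs
$\hat w_{\vec{i}}$ for the first hypothesis that passes the check
$\mu(\hat w_{\vec{i}})=\hat u_{\vec{i}}$, or for the last hypothesis if none
passes.

\begin{theorem}\label{thm:dasd}
Let the $S$ pilot positions be admissible; for example, let them be arbitrary
with $N$ prime, or consecutive with $N$ arbitrary. For all large $\rho$, PAT
with DASD achieves every positive rate below
\[
 \mc{R}\dasd(\rho)\defn\mc{R}_0(\rho)-\frac{\log M}{N}
 =\Big(1-\frac{S}{N}\Big)\log\rho+O(1).
\]
The scheme thus attains the capacity pre-log factor of Theorem~\ref{thm:cap}.
\end{theorem}

\begin{IEEEproof}
Given $0<R<\mc{R}\dasd(\rho)$, choose $\delta>\frac{1}{N}\log M$ with
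$R+\delta<\mc{R}_0(\rho)$. Draw the values of $\mu$ independently and uniformly,
independently of the codebook, and let $w$ be the message sent.

If the true hypothesis yields $(w,\mu(w))$, then some hypothesis passes the
check. In that case the receiver errs only if some hypothesis passes with a
wrong message. For each fixed $\vec{i}$, the pair
$(\hat w_{\vec{i}},\hat u_{\vec{i}})$ is determined by the codebook, the
channel, the noise and $\mu(w)$. Given these, $\mu(w')$ is uniform for every
$w'\ne w$. Hypothesis $\vec{i}$ therefore passes with a wrong message with
probability at most $e^{-KN\delta}$, and
\[
 \Pr\{\text{DASD errs}\}\le
 \Pr\{\text{WMD errs under the true supports}\}+\big(Me^{-N\delta}\big)^K .
\]
As $K\to\infty$, the first term vanishes by Lemma~\ref{lem:wmd} and the second
by the choice of $\delta$. For each $K$, some fixed $\mu$ does at least as well
as this average.
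\end{IEEEproof}

\section{Conclusion}

We gave elementary proofs of the two main theorems of Kannu and Schniter on
unknown sparse block-fading channels. Because every $S$ consecutive subcarriers
determine the taps on a given support, the channel uncertainty can be spread
evenly over all subcarriers. One test density then bounds capacity by
$(1-\frac{S}{N})\log\rho+O(1)$. The same Vandermonde property shows that $S$
consecutive pilots reach this value, up to a constant, for every block length.
Our constants depend on $N$, $L$, $S$ and $\vec{\Sigma}$, and we have not tried
to optimize them. The exact constant term of the high-SNR capacity is not
determined here.

\end{document}
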